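\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Tur\'an's inequality]{On Tur\'an's inequality: a necessary and sufficient criterion, optimal endpoint tests and nonsymmetric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orthogonal polynomials on $[-1,1]$ with $P_n(1)=1$ satisfy Tur\'an's inequality if $P_n^2(x)>P_{n+1}(x)P_{n-1}(x)$ for all $n\in\mathbb N$ and $x\in(-1,1)$. In the symmetric case, Szwarc and Kahler gave sufficient conditions on the recurrence coefficients. We give a condition which is necessary and sufficient for every symmetric sequence. We also give an explicit test in terms of derivatives at $x=1$. It is sufficient with the constant $1$ and necessary with a constant $\kappa\le2$, and both constants are optimal. Both of Kahler's criteria are special cases. A version for nonsymmetric polynomials contains Gasper's theorem on Jacobi polynomials. As applications, we treat generalized Chebyshev weights with point masses or further singularities, and $k$-sieved ultraspherical polynomials.
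\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Tur\'an discovered that the Legendre polynomials satisfy $P_n^2(x)>P_{n+1}(x)P_{n-1}(x)$ on $(-1,1)$ \cite{Sz48,Tu50}. One may ask which other orthogonal polynomials share this property. Let $\mu$ be a probability measure with infinite support in $[-1,1]$, and let $(P_n(x))_{n\in\mathbb N_0}$ be its orthogonal polynomials. All orthogonal polynomials on $[-1,1]$ are normalized to take the value $1$ at $x=1$, unless they are called monic. Then
\begin{equation}\label{eq:rec}
xP_n(x)=a_nP_{n+1}(x)+(1-a_n-c_n)P_n(x)+c_nP_{n-1}(x)\quad(n\in\mathbb N_0)
\end{equation}
with $c_0=0$ and $a_n,c_{n+1}>0$. We say that $\mu$ satisfies \emph{Tur\'an's inequality} if
\[
\Delta_n(x):=P_n^2(x)-P_{n+1}(x)P_{n-1}(x)>0\quad(n\in\mathbb N,\ x\in(-1,1)).
\]
The measure is symmetric if and only if $a_n+c_n\equiv1$, and every sequence $(c_n)_{n\in\mathbb N}\subseteq(0,1)$ belongs to a symmetric measure. Standard facts on zeros and kernel polynomials can be found in \cite{Ch78}.

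Gasper \cite{Ga72} proved that the Jacobi weight $(1-x)^\alpha(1+x)^\beta$ satisfies Tur\'an's inequality exactly when $\alpha\le\beta$. His proof uses the differential equation; see \cite{KR26} for a recent approach of that kind to classical families. Szwarc \cite{Sz98} worked with \eqref{eq:rec} alone. In the symmetric case he obtained the inequality if $(c_n)_{n\in\mathbb N}$ is nondecreasing in $(0,1/2]$ or nonincreasing in $[1/2,1)$. Related criteria appear in \cite{BS09,Kr11,Sz21}. Our starting point is the following extension, due to Kahler \cite[Theorem 2.1]{Ka26}.

\begin{theorem}\label{thm:kahler}
Let $\mu$ be symmetric with $c_2\ge c_1/(1+c_1)$, and put
\[
A_n:=c_n(a_{n+2}-c_{n+2}),\quad B_n:=(a_n-c_{n+2})c_{n+1},\quad C_n:=(a_n-c_n)c_{n+2}.
\]
If each $n\in\mathbb N$ satisfies $0\le A_n\le B_n\le C_n$ or $0\ge A_n\ge B_n\ge C_n$, then Tur\'an's inequality holds.
\end{theorem}

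A second criterion \cite[Theorem 2.2]{Ka26} imposes inequalities on the recurrence coefficients of all the measures $(1-x^2)^m\,\mathrm d\mu(x)$, $m\in\mathbb N_0$. Kahler used these results to show that the generalized Chebyshev weight $(1-x^2)^\alpha|x|^{2\beta+1}$ satisfies Tur\'an's inequality if and only if $\beta\le0$. He also gave examples which satisfy the inequality but are not covered by Theorem~\ref{thm:kahler}.

In Section~\ref{sec:general} we characterize Tur\'an's inequality for all symmetric measures (Theorem~\ref{thm:exact}). Nothing is assumed about monotonicity or about the position of the $c_n$ relative to $1/2$. The difficult indices are those with $c_n>1/2$, where $\Delta_n$ can become negative away from $\pm1$ and the exact threshold is a finite-dimensional minimum. Theorem~\ref{thm:explicit} compares this threshold with a rational function of the recurrence coefficients, with the best constant in each direction. It contains Theorem~\ref{thm:kahler}, and it shows that only the cases $m=0,1$ of Kahler's second criterion are needed. In Section~\ref{sec:nonsym} we drop the symmetry and obtain a general criterion which contains Gasper's theorem. Section~\ref{sec:application} extends the result on generalized Chebyshev weights in two directions, and Section~\ref{sec:examples} contains further examples.

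Two ideas are taken from earlier work. The study of $\Delta_n$ through the ratio $P_n/P_{n-1}$ is due to Szwarc \cite{Sz98}, and the passage to $(1-x^2)\,\mathrm d\mu(x)$ is due to Berg and Szwarc \cite{BS09}. Moreover, Lemma~\ref{lma:ratio} is in the spirit of comparison arguments for chain sequences \cite{Ch78} and of isoperimetric bounds for spectral radii \cite{Mo88}.

\section{General criteria for Tur\'an's inequality}\label{sec:general}

We begin with observations which do not require symmetry. Put
\[
\delta_n:=a_n-c_n,\qquad d_n:=P_{n+1}'(1)-P_n'(1).
\]
Differentiating \eqref{eq:rec} at $x=1$ gives
\begin{equation}\label{eq:drec}
a_nd_n-c_nd_{n-1}=1\quad(n\in\mathbb N_0),
\end{equation}
so $d_n>0$ and
\begin{equation}\label{eq:ddiff}
1-\delta_nd_{n-1}=a_n(d_n-d_{n-1}),\qquad 1-\delta_nd_n=c_n(d_n-d_{n-1})\quad(n\in\mathbb N).
\end{equation}
Since $\Delta_n(1)=0$ and $\Delta_n'(1)=d_{n-1}-d_n$, Tur\'an's inequality forces $(d_n)$ to be nondecreasing. Next, \eqref{eq:rec} yields the identity
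\begin{equation}\label{eq:szwarc}
a_n\Delta_n=(P_n-P_{n-1})(a_nP_n-c_nP_{n-1})+(1-x)P_{n-1}P_n
\end{equation}
of \cite[Proposition 1]{Sz98}. Suppose that $x<1$ and $\Delta_n(x)\le0$. Then $P_{n-1}(x)P_n(x)\ne0$, because $P_{n-1}$ and $P_n$ have no common zero. If $r:=P_n(x)/P_{n-1}(x)$ is positive, then
\begin{equation}\label{eq:bad}
0<1-x\le(1-r)(a_n-c_n/r).
\end{equation}
In particular, $r$ then lies strictly between $1$ and $c_n/a_n$.

For the rest of the section $\mu$ is symmetric, except in Lemma~\ref{lma:ratio}. For $n\ge2$ and a Euclidean unit vector $u\in\mathbb R^{n-1}$, let
\[
S(u):=2\sum_{k=1}^{n-2}\sqrt{c_ka_{k+1}}\,u_ku_{k+1},\qquad W(u):=c_{n-1}u_{n-1}^2.
\]
We shall see that $|S(u)|+W(u)<1$. Define
\begin{equation}\label{eq:U}
U_n:=\min_{|u|=1}\Bigl(W(u)+\sqrt{(1-W(u))^2-S(u)^2}\Bigr)>0.
\end{equation}
Our first main result is the following.

\begin{theorem}\label{thm:exact}
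A symmetric measure satisfies Tur\'an's inequality if and only if
\begin{equation}\label{eq:exact}
-U_n<a_n-c_n\le\frac1{d_{n-1}}\quad\text{for all }n\ge2.
\end{equation}
In this case $(U_n)_{n\ge2}$ is nonincreasing. Moreover, for given $n\ge2$, an estimate $\Delta_n(x)\ge K_n\cdot(1-x^2)$ on $[-1,1]$ with $K_n>0$ then holds if and only if $a_n-c_n<1/d_{n-1}$.
\end{theorem}

Both bounds in \eqref{eq:exact} depend only on $c_1,\dots,c_{n-1}$. Thus the theorem generates all symmetric sequences with Tur\'an's inequality, one coefficient at a time. The proof needs two lemmas.

\begin{lemma}\label{lma:ratio}
Let $\mu$ be not necessarily symmetric. Let $N\in\mathbb N$, $A>C>0$ and $r\in(0,1)$, and assume that
\[
1-x\le(1-r)(A-C/r),\qquad (A-C)d_k\le\min\{1,A/a_k\}\quad(0\le k<N).
\]
Then $P_{k+1}(x)>rP_k(x)>0$ for $0\le k<N$. If $\mu$ is symmetric and $A+C=1$, the assumptions reduce to $x\ge Ar+C/r$ and $(A-C)d_k\le1$ $(0\le k<N)$.
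\end{lemma}

\begin{proof}
Put $X_k:=(A-C)d_k\in(0,1]$. By \eqref{eq:drec}, $a_kX_k-c_kX_{k-1}=A-C$. Hence the assumption $a_kX_k\le A$ is equivalent to $c_kX_{k-1}\le C$, and also to $a_kX_k+c_kX_{k-1}\le A+C$. The last form is automatic if $a_k+c_k=A+C$, which proves the final assertion.

We show by induction that $P_k(x)>0$ and $s_k:=1-P_{k+1}(x)/P_k(x)<(1-r)X_k$. By \eqref{eq:rec} and the induction hypothesis,
\[
a_ks_k=1-x+\frac{c_ks_{k-1}}{1-s_{k-1}}\le(1-r)\Bigl(A-\frac{C-c_kX_{k-1}}r\Bigr)\le(1-r)a_kX_k,
\]
where the terms containing $c_0$ are absent. The first inequality is strict for $k\ge1$, and the second is strict for $k=0$. As $X_k\le1$, it follows that $P_{k+1}(x)>rP_k(x)$.
\end{proof}

Let $(Q_n(x))_{n\in\mathbb N_0}$ be orthogonal with respect to $(1-x^2)\,\mathrm d\mu(x)$, with recurrence coefficients $\tilde a_n,\tilde c_n$. In the symmetric case $d_0=1$, and for $n\in\mathbb N$ equation \eqref{eq:drec} gives
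\begin{equation}\label{eq:ac}
d_n-1=\frac{c_n}{a_n}(d_{n-1}+1)>0,\qquad a_n=\frac{d_{n-1}+1}{d_{n-1}+d_n},\qquad c_n=\frac{d_n-1}{d_{n-1}+d_n}.
\end{equation}
Christoffel's formula reads $P_{n-1}-P_{n+1}=\frac12(d_{n-1}+d_n)(1-x^2)Q_{n-1}$, where the constant is found by differentiating at $1$. Together with \eqref{eq:rec}, it yields
\begin{equation}\label{eq:PQ}
P_n-xP_{n+1}=\frac{d_n+1}2(1-x^2)Q_n,\qquad xP_n-P_{n+1}=\frac{d_n-1}2(1-x^2)Q_{n-1}.
\end{equation}
Inserting this into $x(P_n-P_{n+2})=(P_{n+1}-xP_{n+2})+(xP_n-P_{n+1})$, we get
\begin{equation}\label{eq:tilde}
\tilde a_n=\frac{d_{n+1}+1}{d_n+d_{n+1}},\qquad\tilde c_n=\frac{d_n-1}{d_n+d_{n+1}}.
\end{equation}
For $n\ge2$ consider the odd function
\begin{equation}\label{eq:rho}
\rho_n(x):=\frac{P_{n-1}(x)-xP_n(x)}{xP_{n-1}(x)-P_n(x)}=\frac{d_{n-1}+1}{d_{n-1}-1}\cdot\frac{Q_{n-1}(x)}{Q_{n-2}(x)}.
\end{equation}
Let $z_n\ge0$ be the largest zero of $Q_{n-1}$. On $[z_n,\infty)$ the function $\rho_n$ is continuous and strictly increasing, with $\rho_n(z_n)=0$ and $\rho_n(1)>1$. For $\rho\in[0,1]$, let $\xi_n(\rho)\in[z_n,1)$ be the largest solution $x$ of $\rho_n(x)=\rho$. Put
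\[
G_n(\rho):=\frac{1-2\rho\,\xi_n(\rho)+\rho^2}{1-\rho^2}\quad(0\le\rho<1).
\]
This function is continuous, $G_n(0)=1$, and $G_n(\rho)\to\infty$ as $\rho\to1$.

\begin{lemma}\label{lma:single}
Let $n\ge2$. Then $U_n=\min G_n$, and the following hold.
\begin{enumerate}[(i)]
\item If $\delta_n>0$ and $\delta_nd_k\le1$ for all $k<n$, then $\Delta_n>0$ on $(-1,1)$.
\item If $\delta_n\le0$, then $\Delta_n>0$ on $(-1,1)$ if and only if $-\delta_n<U_n$.
\item If $\Delta_n\ge0$ on $(-1,1)$, then $U_{n+1}\le U_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:ac} and \eqref{eq:tilde}, the monic versions $q_k$ of the $Q_k$ satisfy
\begin{equation}\label{eq:monic}
q_{k+1}=xq_k-c_ka_{k+1}q_{k-1},\qquad q_{n-1}/q_{n-2}=c_{n-1}\rho_n.
\end{equation}
The tridiagonal matrix of the quadratic form $S+\rho W$ therefore has the characteristic polynomial $q_{n-1}-c_{n-1}\rho\,q_{n-2}$, and so $\xi_n(\rho)=\max_{|u|=1}(S+\rho W)$. Changing the signs of the $u_k$, we may replace $S$ by $|S|$ here. Hence $|S|+W\le\xi_n(1)<1$ and
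\[
G_n\bigl(\tanh\tfrac s2\bigr)=\min_{|u|=1}\bigl(W+(1-W)\cosh s-|S|\sinh s\bigr)\quad(s\ge0).
\]
Minimizing over $s$ gives $\min G_n=U_n$.

(i) Suppose that $\Delta_n(x)\le0$ with $|x|<1$. Replacing $x$ by $-x$ if necessary, we have $r=P_n(x)/P_{n-1}(x)>0$. Then \eqref{eq:bad} holds and $r<1$. Lemma~\ref{lma:ratio} with $(A,C,N)=(a_n,c_n,n)$ gives the contradiction $P_n(x)>rP_{n-1}(x)$.

(ii) Let $|x|<1$, $X:=xP_{n-1}(x)-P_n(x)$ and $Y:=P_{n-1}(x)-xP_n(x)$. Then $(X,Y)\ne(0,0)$, and expanding by means of \eqref{eq:szwarc} shows that
\[
2a_n(1-x^2)\Delta_n(x)=X^2-2xXY+Y^2+\delta_n(X^2-Y^2).
\]
If $\Delta_n(x)\le0$, then $|Y|<|X|$, and by symmetry we may assume that $\rho:=\rho_n(x)\in[0,1)$. As $x\le\xi_n(\rho)$, we get $-\delta_n\ge G_n(\rho)\ge U_n$. Conversely, if $-\delta_n\ge G_n(\rho)$ for some $\rho$, then $\Delta_n(\xi_n(\rho))\le0$.

(iii) Let $\rho\in[0,1)$ and $x:=\xi_{n+1}(\rho)>z_n$, so that $\rho_n(x)>0$. By the identity in (ii), $\Delta_n(x)\ge0$ means $c_n\rho_n(x)+a_n/\rho_n(x)\ge x$. By \eqref{eq:monic}, $x=c_n\rho+a_n/\rho_n(x)$. Thus $\rho_n(x)\ge\rho$, that is, $\xi_{n+1}(\rho)\ge\xi_n(\rho)$. Hence $G_{n+1}\le G_n$.
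\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We always have $\Delta_1(x)=(c_1/a_1)(1-x^2)$ and $d_1>d_0$. By \eqref{eq:ddiff}, the right-hand inequalities in \eqref{eq:exact} say that $(d_n)$ is nondecreasing, which is necessary. If they hold, Lemma~\ref{lma:single}~(i) settles all $n$ with $\delta_n>0$, and Lemma~\ref{lma:single}~(ii) settles the others. The monotonicity of $(U_n)$ is Lemma~\ref{lma:single}~(iii). Finally, $\Delta_n(x)/(1-x^2)$ is a polynomial with the value $(d_n-d_{n-1})/2$ at $\pm1$, which gives the assertion on $K_n$.
\end{proof}

We now replace $U_n$ by an explicit quantity. Put
\[
e_n:=Q_{n+1}'(1)-Q_n'(1),\qquad E_n:=\max\{e_0,\dots,e_{n-2}\}.
\]
By \eqref{eq:ac} and \eqref{eq:tilde}, these numbers are computed from the first-order recurrence
\begin{equation}\label{eq:erec}
e_0=1,\qquad e_n-1=\frac{\tilde c_n}{\tilde a_n}(e_{n-1}+1)=\frac{d_n-1}{d_{n+1}+1}(e_{n-1}+1).
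\end{equation}
For $\tau\in(0,1)$ and $\eta>0$, let $L(\tau,\eta)$ be the unique number $L>1/4$ with
\begin{equation}\label{eq:L}
\int_0^{1+\eta}\frac{\mathrm dv}{v^2-v+L}=-\log(1-\tau).
\end{equation}
It increases with $\eta$. Define
\[
F(\tau):=\tau\inf_{\eta>0}\Bigl(\eta+\frac{L(\tau,\eta)}\eta\Bigr),\qquad\kappa:=\sup_{0<\tau<1}F(\tau).
\]
A numerical evaluation suggests $\kappa\approx1.77$; this value is not used below. Our second main result is the following.

\begin{theorem}\label{thm:explicit}
Let $\mu$ be symmetric.
\begin{enumerate}[(i)]
\item If $(d_n)$ is nondecreasing and $(c_n-a_n)E_n\le1$ for all $n\ge2$, then Tur\'an's inequality holds.
\item If Tur\'an's inequality holds, then $(d_n)$ is nondecreasing and $(c_n-a_n)E_n<\kappa\le2$ for all $n\ge2$.
\item The constant $1$ in (i) cannot be increased, and the constant $\kappa$ in (ii) cannot be decreased.
\end{enumerate}
\end{theorem}

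The main step is part (ii) of the next lemma. Its proof compares $(Q_n)$ with a recurrence with constant coefficients by means of an invariant convex set.

\begin{lemma}\label{lma:bounds}
\begin{enumerate}[(i)]
\item $U_2=1$, and $U_nE_n>1$ for $n\ge3$.
\item If $n\ge2$ and $d_0\le\dots\le d_{n-1}$, then $\tau_n:=e_{n-2}/d_{n-1}<1$ and $U_ne_{n-2}\le F(\tau_n)$.
\item $F(\tau)\le\min\{2,1+2\sqrt\tau\}$ for all $\tau\in(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The value of $U_2$ is clear from \eqref{eq:U}. Let $n\ge3$, so that $E_n>1$, and put $A:=(1+1/E_n)/2$ and $C:=1-A$. If $G_n(\rho)\le1/E_n$, then $\rho>0$ and $x:=\xi_n(\rho)\ge A\rho+C/\rho$. Lemma~\ref{lma:ratio}, applied to $(Q_k)$ with $N=n-1$, gives $Q_{n-1}(x)/Q_{n-2}(x)>\rho$. This contradicts \eqref{eq:rho}.

(ii) Put $p:=1/d_{n-1}$, $a:=(1+p)/2$ and $c:=(1-p)/2$. For $k\le n-2$, \eqref{eq:tilde} gives $\tilde a_k-\tilde c_k\ge p$, that is, $\tilde c_k/\tilde a_k\le c/a$. By \eqref{eq:erec} and induction, $1\le e_k<1/p$ for these $k$. In particular, $\tau_n<1$.

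Fix $\rho\in[0,1)$, and let $x:=\xi_n(\rho)$ and $r_k:=Q_{k+1}(x)/Q_k(x)$. Then $r_k>0$ for $k<n-2$, and $r_{n-2}=c\rho/a<\sqrt{c/a}$. Lemma~\ref{lma:ratio}, applied to $(Q_k)$ with $(A,C,r)=(a,c,\sqrt{c/a})$, therefore shows that $x<2\sqrt{ac}$. Write $x=2\sqrt{ac}\cos\vartheta$ with $0<\vartheta\le\pi/2$, and put
\begin{gather*}
I(r):=\int_r^x\frac{\mathrm ds}{as^2-xs+c},\qquad J(e):=\int_1^e\frac{\mathrm dv}{1-pv},\\
\mathcal K:=\{(e,r)\in[1,1/p)\times\mathbb R:\ I(r)\ge J(e)\}.
\end{gather*}

\emph{The set $\mathcal K$ is convex.} It is the region below the graph of $f:=I^{-1}\circ J$, which is defined on an interval starting at $1$. We have $f\le x$ and $(1-pe)f'=-(af^2-xf+c)<0$. Hence $(1-pe)f''=(p+x-2af)f'<0$, because $p+x-2af\ge p(1-x)$.

\emph{If $(e,r)\in\mathcal K$ and $r>0$, then $(e^*,r^*):=\bigl(\frac{1+ce}a,\frac{x-c/r}a\bigr)\in\mathcal K$.} Indeed, substitute $s=\sqrt{c/a}\,\sin(\varphi+\vartheta)/\sin\varphi$ with $0<\varphi<\pi$. Then $-\mathrm ds/(as^2-xs+c)=\mathrm d\varphi/(\sqrt{ac}\sin\vartheta)$. Positive $s$ correspond to $\varphi<\pi-\vartheta$, and $r\mapsto r^*$ corresponds to $\varphi\mapsto\varphi+\vartheta$. By the inequality between the geometric and the logarithmic mean,
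\begin{equation}\label{eq:step}
I(r^*)-I(r)=\frac{\vartheta}{\sqrt{ac}\sin\vartheta}\ge\frac{\log a-\log c}{a-c}=J(e^*)-J(e).
\end{equation}

Now $(e_0,r_0)=(1,x)\in\mathcal K$. For $1\le k\le n-2$, \eqref{eq:erec} and the recurrence $x-r_k=(\tilde c_k/\tilde a_k)(1/r_{k-1}-x)$ give
\[
(e_k,r_k)=(1-\sigma_k)(1,x)+\sigma_k(e_{k-1}^*,r_{k-1}^*),\qquad\sigma_k:=\frac{a\tilde c_k}{c\tilde a_k}\in(0,1].
\]
By induction, $I(r_{n-2})\ge J(e_{n-2})$.

Next, put $\Lambda:=(1-x^2)/4>p^2/4$ and substitute
\[
y=y(s):=\frac{1+x}2\cdot\frac{1-s}{1+s},\qquad\frac{-\mathrm ds}{as^2-xs+c}=\frac{\mathrm dy}{y^2-py+\Lambda}.
\]
With $y_0:=y(x)=(1-x)/2$ we have $\Lambda=y_0(1-y_0)$, and so
\[
\int_0^{y_0}\frac{\mathrm dy}{y^2-py+\Lambda}=\int_0^1\frac{\mathrm dv}{1-pv-y_0(1-v^2)}\ge\int_0^1\frac{\mathrm dv}{1-pv}.
\]
Adding the inequality $I(r_{n-2})\ge J(e_{n-2})$, we obtain
\begin{equation}\label{eq:comparison}
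\int_0^{y(r_{n-2})}\frac{\mathrm dy}{y^2-py+\Lambda}\ge-\frac{\log(1-\tau_n)}p.
\end{equation}
Let $\eta:=y(\rho)/p$ and $w:=(1-\rho)/(1+\rho)$. Direct computation gives
\begin{equation}\label{eq:eta}
y(r_{n-2})=\frac{1+x}2\cdot\frac{w+p}{1+pw}\le p(1+\eta),\qquad G_n(\rho)=p\eta+\frac\Lambda{p\eta}.
\end{equation}
Comparing \eqref{eq:comparison} with \eqref{eq:L}, we find that $\Lambda\le p^2L(\tau_n,\eta)$. Therefore
\begin{equation}\label{eq:Ubound}
U_n\le p\bigl(\eta+L(\tau_n,\eta)/\eta\bigr).
\end{equation}
As $\rho$ varies, $p\eta$ takes every value in $(0,y_1]$, where $y_1:=(1+z_n)/2\ge1/2$ belongs to $\rho=0$. If $p\eta>y_1$, then $p^2L(\tau_n,\eta)\ge p^2L(\tau_n,y_1/p)\ge y_1(1-y_1)$, so the right-hand side of \eqref{eq:Ubound} is at least $1=G_n(0)\ge U_n$. Thus \eqref{eq:Ubound} holds for all $\eta>0$, which proves (ii).

(iii) For $L=(1+\eta)/\tau$, omitting $v^2$ shows that the integral in \eqref{eq:L} is at most $-\log(1-\tau)$. Hence $L(\tau,\eta)\le(1+\eta)/\tau$, and $\eta=\tau^{-1/2}$ gives $F(\tau)\le1+2\sqrt\tau$. For $\eta=1/\tau$ and $L=1/\tau^2$, the integral is at most
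\[
\int_0^1\tau^2\Bigl(1+\frac43\tau^2v(1-v)\Bigr)\mathrm dv+\int_1^{1+1/\tau}\frac{\mathrm dv}{(v-1)^2+\tau^{-2}}=\tau^2+\frac29\tau^4+\frac\pi4\tau.
\]
Since $\pi/4<4/5$ and $1/5-\tau/2+\tau^2/3>0$, this is less than $\sum_{j=1}^4\tau^j/j<-\log(1-\tau)$. Hence $L(\tau,1/\tau)\le\tau^{-2}$ and $F(\tau)\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Part (i) follows from Theorem~\ref{thm:exact} and Lemma~\ref{lma:bounds}~(i). If Tur\'an's inequality holds, Theorem~\ref{thm:exact} and Lemma~\ref{lma:bounds}~(ii) give $c_n-a_n<U_n\le U_{k+2}\le\kappa/e_k$ for all $k\le n-2$. Together with Lemma~\ref{lma:bounds}~(iii), this is (ii).

For (iii), let $n\ge3$ and $p,\varepsilon\in(0,1)$, and take
\[
c_1=\frac{1-p}{1+p},\qquad c_k=\frac{1-p}2\ (2\le k<n),\qquad c_n=\frac{1+\varepsilon}2,\qquad c_k=\frac12\ (k>n).
\]
Then $d_1=\dots=d_{n-1}=1/p$. By Theorem~\ref{thm:exact}, Tur\'an's inequality holds if and only if $\varepsilon<U_n$. In the notation of the preceding proof, all $\sigma_k$ equal $1$, and $1-pe_k=(1-p)(c/a)^k$ for $k\le n-2$. So $E_n=e_{n-2}$, and neither $U_n$ nor $E_n$ depends on $\varepsilon$.

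First let $n=3$ and $p\to0$. Then $E_3\to3$ and $\tau_3\to0$, so $U_3E_3\to1$ by Lemma~\ref{lma:bounds}. Choosing $\varepsilon$ slightly larger than $U_3$ shows that the constant $1$ is optimal.

Now fix $\tau\in(0,1)$, put $t:=-\log(1-\tau)$ and $p:=t/(2n)$, and let $n\to\infty$. Then $pE_n\to\tau$. Choose $\rho$ to minimize $G_n$, and put $\ell:=\Lambda/p^2>1/4$. By \eqref{eq:eta} and Lemma~\ref{lma:bounds}, $\eta+\ell/\eta=U_n/p$ is bounded. Along a subsequence, therefore, $\eta\to\eta_*\in(0,\infty)$ and $\ell\to\ell_*\in[1/4,\infty)$. It follows that $x\to1$, $\vartheta\to0$, $y_0/p\to0$ and $y(r_{n-2})/p\to1+\eta_*$. Since $\sigma_k=1$, the first equality in \eqref{eq:step} gives
\[
\int_{y_0/p}^{y(r_{n-2})/p}\frac{\mathrm dv}{v^2-v+\ell}=pI(r_{n-2})=\frac{(n-2)p\,\vartheta}{\sqrt{ac}\sin\vartheta}\longrightarrow t.
\]
Fatou's lemma excludes $\ell_*=1/4$, so $\ell_*=L(\tau,\eta_*)$. Hence $U_nE_n\to\tau(\eta_*+\ell_*/\eta_*)\ge F(\tau)$ along the subsequence. Since $\tau$ and $\varepsilon<U_n$ are arbitrary, $\kappa$ is optimal.
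\end{proof}

The next two corollaries show how the criteria of \cite{Ka26} are contained in Theorem~\ref{thm:explicit}~(i).

\begin{corollary}\label{cor:dual}
Let $(d_n)$ be nondecreasing, and suppose that $c_nv_n-a_nv_{n-1}=1$ $(n\ge2)$ has a nondecreasing solution $(v_n)_{n\in\mathbb N}$ with $v_1\ge1$. Then the conditions of Theorem~\ref{thm:explicit}~(i) hold. This applies in particular under the assumptions of Theorem~\ref{thm:kahler}.
\end{corollary}

\begin{proof}
By \eqref{eq:ac} and \eqref{eq:tilde}, $\tilde a_k>c_{k+1}$ and $\tilde c_k<a_{k+1}$. Since $\tilde a_ke_k=1+\tilde c_ke_{k-1}$, induction gives $e_k\le v_{k+1}$. If $c_n>a_n$, we conclude that
\[
(c_n-a_n)E_n\le(c_n-a_n)v_{n-1}=1-c_n(v_n-v_{n-1})\le1.
\]

Under the assumptions of Theorem~\ref{thm:kahler}, take $v_0=-1$ and $v_1=1$, so that the recurrence also holds for $n=1$. Then $v_0<v_1<v_2$ and $d_0<d_1$, while $d_1\le d_2$ is equivalent to $c_2\ge c_1/(1+c_1)$. Multiply \eqref{eq:drec} at the index $n+1$ by $\delta_n\delta_{n+2}$ and use \eqref{eq:ddiff}. Then do the same for $(v_n)$, with $a_k$ and $c_k$ interchanged. The results are
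\begin{align*}
a_{n+1}a_{n+2}\delta_n(d_{n+2}-d_{n+1})&=c_nc_{n+1}\delta_{n+2}(d_n-d_{n-1})+2(C_n-B_n),\\
c_{n+1}c_{n+2}\delta_n(v_{n+2}-v_{n+1})&=a_na_{n+1}\delta_{n+2}(v_n-v_{n-1})+2(B_n-A_n).
\end{align*}
If $\delta_{n+2}\ne0$, the assumptions imply that $\delta_n$ has the same sign, and that $C_n-B_n$ and $B_n-A_n$ have this sign or vanish. If $\delta_{n+2}=0$, then $d_{n+2}-d_{n+1}=v_{n+2}-v_{n+1}=2$. By induction, both sequences are nondecreasing.
\end{proof}

For $M\ge0$, let $\mu_M$ be obtained from $\mu$ by adding the mass $M$ at each of the points $\pm1$ and renormalizing.

\begin{corollary}\label{cor:masses}
For symmetric $\mu$, the following are equivalent.
\begin{enumerate}[(i)]
\item $(d_n)$ and $(e_n)$ are nondecreasing.
\item Both $\mu$ and $(1-x^2)\,\mathrm d\mu(x)$ satisfy Tur\'an's inequality.
\item $\mu_M$ satisfies Tur\'an's inequality for every $M\ge0$.
\end{enumerate}
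\end{corollary}

\begin{proof}
By \eqref{eq:ac}, \eqref{eq:tilde} and \eqref{eq:ddiff},
\begin{equation}\label{eq:link}
(c_n-a_n)e_{n-2}=1-\tilde a_{n-1}(e_{n-1}-e_{n-2})-\frac{4e_{n-2}}{d_{n-1}+d_n}.
\end{equation}
Also, $\tilde a_k>1/2$ for all $k$ whenever $(d_n)$ is nondecreasing. So under (i), Theorem~\ref{thm:explicit}~(i) applies to both measures in (ii). The converse is the necessity of monotonicity noted above.

The polynomials $Q_n$ do not depend on $M$. Let $d_n^M$ belong to $\mu_M$. We have $d_1=(1+c_1)/(1-c_1)$, where $c_1=\int x^2\,\mathrm d\mu$, and \eqref{eq:tilde} gives $\tilde c_kd_{k+1}=\tilde a_kd_k-1$. Hence
\begin{equation}\label{eq:dM}
d_n^M=d_n+\frac{4M}{a_1}\prod_{k=1}^{n-1}\frac{\tilde a_k}{\tilde c_k}\quad(n\in\mathbb N).
\end{equation}
Thus (i) passes from $\mu$ to $\mu_M$ and implies (iii). Conversely, if $\mu_M$ satisfies Tur\'an's inequality, then the left-hand side of \eqref{eq:link}, formed for $\mu_M$, is less than $1+2\sqrt{\tau_n}$ by Lemma~\ref{lma:bounds}. The last fraction in \eqref{eq:link} is at most $2\tau_n$. Therefore
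\begin{equation}\label{eq:necessary}
e_{n-2}-e_{n-1}<8\sqrt{e_{n-2}/d_{n-1}^M}\quad(n\ge2).
\end{equation}
Taking $M=0$ for $(d_n)$ and letting $M\to\infty$ for $(e_n)$, we see that (iii) implies (i).
\end{proof}

\begin{remark}
The hypothesis of \cite[Theorem 2.2]{Ka26} is that the inequalities $a_{n+1}c_{n+1}\ge\tilde a_n\tilde c_n$ $(n\in\mathbb N)$ hold for each of the measures $(1-x^2)^m\,\mathrm d\mu(x)$, $m\in\mathbb N_0$. By \eqref{eq:ac} and \eqref{eq:tilde},
\[
a_{n+1}c_{n+1}-\tilde a_n\tilde c_n=\frac{2(d_{n+1}-d_n)}{(d_n+d_{n+1})^2}.
\]
So the cases $m=0,1$ are exactly condition (i) of Corollary~\ref{cor:masses}, and the cases $m\ge2$ are not needed for Tur\'an's inequality.
\end{remark}

\section{Nonsymmetric polynomials}\label{sec:nonsym}

Now let $\mu$ be arbitrary, as in Section~\ref{sec:intro}. An earlier criterion for this setting is \cite[Theorem 4]{Sz98}, which compares consecutive recurrence coefficients. We use Lemma~\ref{lma:ratio} at both endpoints instead.

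Let $\hat P_n,\hat a_n,\hat c_n,\hat d_n$ belong to $(1-x)\,\mathrm d\mu(x)$. Then $P_n-P_{n+1}=(1-x)d_n\hat P_n$. Subtracting consecutive instances of \eqref{eq:rec} and using \eqref{eq:drec}, we get
\begin{equation}\label{eq:hat}
\hat a_n=\frac{a_{n+1}d_{n+1}}{d_n}=c_{n+1}+\frac1{d_n},\qquad\hat c_n=\frac{c_nd_{n-1}}{d_n}=a_n-\frac1{d_n}.
\end{equation}
Consider the condition
\begin{equation}\label{eq:endpoint}
(a_n-c_n)d_k\le\min\Bigl\{1,\frac{a_n}{a_k}\Bigr\},\qquad(c_n-a_n)\hat d_k\le\min\Bigl\{1,\frac{c_n}{\hat a_k}\Bigr\}\qquad(0\le k<n).
\end{equation}
Our third main result reduces Tur\'an's inequality to the single point $x=-1$.

\begin{theorem}\label{thm:nonsym}
Suppose that both $\mu$ and its reflection under $x\mapsto-x$ satisfy \eqref{eq:endpoint} for all $n\in\mathbb N$. Then $\mu$ satisfies Tur\'an's inequality if and only if $\Delta_n(-1)\ge0$ for all $n\in\mathbb N$. Condition \eqref{eq:endpoint} holds whenever $(d_n)$, $(a_nd_n)$, $(\hat d_n)$ and $(\hat a_n\hat d_n)$ are nondecreasing.
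\end{theorem}

\begin{proof}
Necessity follows from continuity. For sufficiency, suppose that $\Delta_n(x)\le0$ with $|x|<1$, and let $r:=P_n(x)/P_{n-1}(x)\ne0$. By \eqref{eq:bad} there are three cases.

If $c_n/a_n<r<1$, Lemma~\ref{lma:ratio} with $(A,C,N)=(a_n,c_n,n)$ gives the contradiction $P_n(x)>rP_{n-1}(x)$.

If $1<r<c_n/a_n$, put
\[
\rho:=\frac{a_nd_n\hat P_n(x)}{c_nd_{n-1}\hat P_{n-1}(x)}=1-\frac{1-x}{c_n(1-1/r)},
\]
where the equality is \eqref{eq:rec}. By \eqref{eq:bad}, $a_nr/c_n\le\rho<1$. Hence
\[
1-x=(1-\rho)(c_n-c_n/r)\le(1-\rho)(c_n-a_n/\rho).
\]
Lemma~\ref{lma:ratio}, applied to $(\hat P_k)$ with $(A,C,N)=(c_n,a_n,n)$, gives $\hat P_n(x)/\hat P_{n-1}(x)>\rho$. This contradicts $a_nd_n>c_nd_{n-1}$.

If $r<0$, we renormalize as in \cite[Proposition 2]{Sz98}. The reflected measure has the polynomials $P_k^-(y)=P_k(-y)/P_k(-1)$. We have $P_{n+1}(x)P_{n-1}(x)\ge P_n^2(x)$ and $0<P_{n+1}(-1)P_{n-1}(-1)\le P_n^2(-1)$. So the $n$th Tur\'an determinant of $(P_k^-)$ is nonpositive at $-x$, while $P_n^-(-x)/P_{n-1}^-(-x)>0$. The first two cases, applied to the reflected measure, exclude this.

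Finally, let the four sequences be nondecreasing, and let $k<n$. If $\delta_n\ge0$, then \eqref{eq:ddiff} gives $\delta_nd_k\le\delta_nd_n\le1$ and $\delta_na_kd_k\le\delta_na_nd_n\le a_n$. If $\delta_n<0$, we use $\hat a_{n-1}\hat d_{n-1}\le\hat a_n\hat d_n=1+\hat c_n\hat d_{n-1}$ and \eqref{eq:hat} to get
\[
\Bigl(1-\frac{a_n}{c_n}\Bigr)\hat a_{n-1}\hat d_{n-1}\le(\hat a_{n-1}-\hat c_n)\hat d_{n-1}\le1.
\]
As $\hat a_{n-1}>c_n$, this is \eqref{eq:endpoint} for $k=n-1$. Smaller $k$ follow by monotonicity.
\end{proof}

\begin{remark}
Theorem~\ref{thm:nonsym} contains Gasper's theorem \cite{Ga72} for all $\alpha,\beta>-1$. For the Jacobi weight,
\[
d_n=\frac{2n+\alpha+\beta+2}{2\alpha+2},\qquad a_nd_n=1+\frac1{\alpha+1}\Bigl(\frac1n+\frac1{n+\beta}+\frac{\alpha+1}{n(n+\beta)}\Bigr)^{-1}\quad(n\in\mathbb N).
\]
The first formula also holds for $n=0$, and $a_0d_0=1$. Both sequences increase, and the class of Jacobi weights is closed under reflection and under multiplication by $1-x$. So Tur\'an's inequality is equivalent to the log-concavity of $|P_n(-1)|=(\beta+1)_n/(\alpha+1)_n$, that is, to $\alpha\le\beta$.
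\end{remark}

\section{Application to perturbations of the generalized Chebyshev weights}\label{sec:application}

Let $\alpha,\beta>-1$, and let $\mu$ be the normalized weight $(1-x^2)^\alpha|x|^{2\beta+1}$. Its coefficients are $c_{2j-1}=(j+\beta)/(2j+\alpha+\beta)$ and $c_{2j}=j/(2j+\alpha+\beta+1)$ \cite{Ch78,Ka26}. The case $M=0$ of the next result is due to Kahler \cite[Theorem 3.1]{Ka26}. For $\beta=-1/2$ it concerns the symmetric case of Koornwinder's polynomials \cite{Ko84}.

\begin{theorem}\label{thm:masses}
For each fixed $M\ge0$, the measure $\mu_M$ satisfies Tur\'an's inequality if and only if $\beta\le0$.
\end{theorem}

\begin{proof}
From \eqref{eq:ac} we get
\[
d_{2j}=1+\frac{2j}{\alpha+1},\qquad d_{2j-1}=1+\frac{2(j+\beta)}{\alpha+1},
\]
and $e_n$ arises from $d_n$ by replacing $\alpha$ by $\alpha+1$. If $\beta\le0$, both sequences are nondecreasing and Corollary~\ref{cor:masses} applies.

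Let $\beta>0$. Then $d_2<d_1$, which settles $M=0$. For $M>0$, note that
\[
\prod_{k=1}^{2j}\frac{\tilde a_k}{\tilde c_k}=\frac{(\alpha+2)_j(\alpha+\beta+3)_j}{(\beta+1)_j\,j!}.
\]
By \eqref{eq:dM}, $d_n^M$ therefore grows like $n^{2\alpha+3}$, and so $e_{n-2}/d_{n-1}^M\to0$. Since $e_{2j-1}-e_{2j}=2\beta/(\alpha+2)$, the necessary condition \eqref{eq:necessary} fails for large odd $n$.
\end{proof}

For $\beta>-1$, the condition $\beta\le0$ says that the exponent of the interior singularity has absolute value at most $1$. For several singularities and large degrees, the sum of the absolute values takes over this role.

\begin{theorem}\label{thm:singular}
Consider the weight
\[
w(x)=h(x)(1-x^2)^\alpha|x|^{\gamma_0}\prod_{j=1}^m|x^2-\cos^2\theta_j|^{\gamma_j},
\]
where $\alpha,\gamma_0,\dots,\gamma_m>-1$, $0<\theta_1<\dots<\theta_m<\pi/2$, and $h$ is even, positive and analytic on $[-1,1]$. Put $\Gamma:=|\gamma_0|+2\sum_{j=1}^m|\gamma_j|$.
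\begin{enumerate}[(i)]
\item If $\Gamma<1$, then $\Delta_n>0$ on $(-1,1)$ for all sufficiently large $n$.
\item If $\Gamma>1$ and $\pi,\theta_1,\dots,\theta_m$ are linearly independent over $\mathbb Q$, then infinitely many $\Delta_n$ take negative values in $(-1,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Phi_n$ be the monic orthogonal polynomials on the unit circle for the weight $f(\mathrm e^{2i\theta}):=w(\cos\theta)\sin\theta$, $0<\theta<\pi$. The Delsarte--Genin transformation \cite{DG86} states that $P_n(\cos\theta)=\operatorname{Re}\bigl(\mathrm e^{-in\theta}\Phi_n(\mathrm e^{2i\theta})\bigr)/\Phi_n(1)$ and $\delta_n=\Phi_n(0)$.

We use the following case of \cite[Theorem 1.8]{DIK11}. Let $f(z)=\mathrm e^{V(z)}\prod_j|z-\zeta_j|^{2\lambda_j}$, where the $\zeta_j$ are distinct points of the circle, $\zeta_0=1$, $\lambda_j>-1/2$, and $V$ is real on the circle and analytic near it. Then
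\[
\Phi_n(0)=\frac1n\sum_j\lambda_j\nu_j\zeta_j^n+O(n^{-2})
\]
with explicit constants $\nu_j$ of modulus $1$, and $\nu_0=1$ if $f(\bar z)=f(z)$. Our $f$ has the exponents $2\alpha+1$ at $1$, $\gamma_0$ at $-1$, and $\gamma_j$ at $\mathrm e^{\pm2i\theta_j}$. Hence, with a fixed sign and real constants $\phi_j$,
\begin{equation}\label{eq:asy}
2n\delta_n=2\alpha+1\pm(-1)^n\gamma_0+2\sum_{j=1}^m\gamma_j\cos(2n\theta_j+\phi_j)+O(1/n).
\end{equation}
The oscillating terms have bounded partial sums, so $\omega_n:=\prod_{k=1}^na_k/c_k$ is asymptotic to a positive multiple of $n^{2\alpha+1}$. By \eqref{eq:ac}, $d_n+1=2\sum_{k=0}^n\omega_k/\omega_n$. Thus $d_n\sim n/(\alpha+1)$, and in the same way $e_n\sim n/(\alpha+2)$. If $\Gamma<1$, it follows that
\[
\limsup_{n\to\infty}\delta_n\max_{k<n}d_k\le\frac{2\alpha+1+\Gamma}{2\alpha+2}<1,\qquad\limsup_{n\to\infty}(-\delta_n)E_n\le\frac{\Gamma-2\alpha-1}{2\alpha+4}<1.
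\]
Lemma~\ref{lma:single} and Lemma~\ref{lma:bounds}~(i) now give (i). In case (ii), Kronecker's theorem, applied to \eqref{eq:asy} along the even or the odd integers, gives $\limsup\delta_nd_{n-1}=(2\alpha+1+\Gamma)/(2\alpha+2)>1$. By \eqref{eq:ddiff}, $\Delta_n'(1)>0$ for infinitely many $n$.
\end{proof}

\section{Further examples}\label{sec:examples}

The first example goes beyond the range of Theorem~\ref{thm:kahler}. The second identifies $U_n$ in the simplest case.

\begin{example}
Let $k\ge2$ and $s:=2\alpha+1>-1$. The $k$-sieved ultraspherical polynomials of the first kind have $c_{km}=m/(2m+s)$ for $m\in\mathbb N$, and $c_n=1/2$ if $k\nmid n$. (For the second kind, see \cite{BP01}.) They satisfy Tur\'an's inequality if $(k-1)|s|\le1$. They violate it if $(k-1)s>1$ or $(2k+5)s\le-12$.

Indeed, $d_n-d_{n-1}=2$ if $k\nmid n$, and \eqref{eq:ac} gives
\[
d_{km-1}=\frac{2k(m+s)}{1+s}-1,\qquad d_{km}=\frac{2km}{1+s}+1.
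\]
So $(d_n)$ is nondecreasing if and only if $(k-1)s\le1$. By Theorem~\ref{thm:exact}, this settles $s\ge0$. For $s<0$, put
\[
v_{km-1}:=\frac{2km}{1-s}-1,\qquad v_{km}:=\frac{2k(m+s)}{1-s}+1,\qquad v_n-v_{n-1}:=2\quad(k\nmid n).
\]
This solves the recurrence of Corollary~\ref{cor:dual}, and $v_{km}-v_{km-1}=v_1-1=2+2ks/(1-s)$. The last quantity is nonnegative if $(k-1)s\ge-1$. Finally, \eqref{eq:erec} gives $e_{k-2}=(2k-1)/3$. So $(c_k-a_k)e_{k-2}\ge2$ if $(2k+5)s\le-12$, and Theorem~\ref{thm:explicit}~(ii) excludes Tur\'an's inequality.

The case $k=3$, $\alpha=-1/4$ was treated by a separate computation in \cite[Example 5.3]{Ka26}, since Theorem~\ref{thm:kahler} does not apply to it. We see that $-1/4$ is the largest admissible $\alpha$ for $k=3$.
\end{example}

\begin{example}
Let $n\ge2$ and $c_1=\dots=c_{n-1}=1/2$. By \eqref{eq:szwarc},
\[
2a_n\Delta_n(\cos\theta)=\sin^2\theta+(c_n-a_n)\sin\theta\,\sin((2n-1)\theta).
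\]
Hence $-1/U_n$ is the minimum of the Dirichlet kernel $\sin((2n-1)\theta)/\sin\theta$, while $E_n=(2n-1)/3$. For instance, $U_3=4/5$. In view of this example, one should not expect an elementary closed form for \eqref{eq:U}.
\end{example}

We finally note that Theorem~\ref{thm:nonsym}, unlike Theorem~\ref{thm:exact}, has a side condition. We do not know a comparable characterization which is valid for all nonsymmetric measures.

\end{document}
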